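\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}

\title[Hodge--Riemann relations and circle actions]
{Hodge--Riemann relations for Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Karshon's question of whether a Hamiltonian circle action
with isolated fixed points forces the hard Lefschetz property. We prove
that the Hodge--Riemann relations for the quotients of such an action
are insensitive to the fixed points of middle index and to deformations
of the symplectic form. We then construct data with nine fixed points,
in dimension eight, which obey the constraints that localization and
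Morse theory place on equivariant cohomology, and for which hard
Lefschetz and log-concavity both fail. So these tools cannot answer the
question in dimension eight. The question itself remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mundet i Riera introduced Hamiltonian Gromov--Witten invariants
\cite{Mu} in order to bring holomorphic curves to bear on Hamiltonian
group actions. Holmes \cite{Ho} has recently obtained results of this
kind for GKM actions. A basic problem in the area is to decide how much
K\"ahler geometry a Hamiltonian circle action with isolated fixed points
retains. Karshon asked whether the manifold must satisfy the hard
Lefschetz theorem, and Tolman asked whether its even Betti numbers must
be unimodal \cite[Problems 4.2 and 4.3]{BIRS}.

Hard Lefschetz is known for semi-free actions, by the work of Tolman and
Weitsman \cite{TW1}. Cho and Kim studied it for self-indexing moment
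maps \cite{CK1}. Unimodality was proved by Cho and Kim in dimension
eight \cite{CK2} and by Cho in dimension ten \cite{Ch2}. These results
come from localization in equivariant cohomology.

Our aim was to settle Karshon's question, and we have fallen short of
it. What we determine is how far localization can go. It proves a strong
rigidity theorem, but it cannot decide the question in dimension eight.
No holomorphic curves are used in our proofs.

The results are stated in the rest of this section. In Section
\ref{s:data} we translate the problem into linear algebra and prove that
the Hodge--Riemann relations are an open condition. In Section
\ref{s:closed} we prove that they are also closed. Section \ref{s:total}
passes from the quotients to the manifold, and Section \ref{s:proofs}
completes the proof of the rigidity theorem. The nine point example is in
Section \ref{s:example}.

\subsection{The setting}
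Let $(M^{2n},\omega)$, with $n\geq2$, be a closed connected symplectic
manifold with an effective Hamiltonian circle action. We assume
throughout that the fixed point set $P$ is finite. Let $H$ be the moment
map, let $2\lambda(p)$ be its Morse index at $p\in P$, and let
$M_t=H^{-1}(t)/S^1$. Cohomology has real coefficients.

A closed symplectic orbifold $(X^{2m},\sigma)$ with no odd cohomology
satisfies the \emph{Hodge--Riemann relations} if, for $2k\leq m$, the
form $\int_X ab\,\sigma^{m-2k}$ on $H^{2k}(X)$ is nondegenerate, and is
definite of sign $(-1)^k$ on the orthogonal complement of
$\sigma H^{2k-2}(X)$. Nondegeneracy is the hard Lefschetz property.

We say that the action is of \emph{Hodge--Riemann type} if every $M_t$
satisfies these relations. At critical levels this is made precise in
Definition \ref{d:HR}.

\subsection{Rigidity}

\begin{theorem}\label{t:rigid}
\begin{enumerate}
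\item Let $n$ be even, and let $M$ and $M'$ be two manifolds as above.
Suppose there is a bijection between their fixed points of Morse index
different from $n$ which preserves indices and moment values, and which
identifies the restrictions to these points of $H^{2k}_{S^1}(M)$ and
$H^{2k}_{S^1}(M')$ for all $k<n/2$. Then $M$ is of Hodge--Riemann type
if and only if $M'$ is.
\item Let $\omega$ and $\omega'$ be invariant symplectic forms on $M$
whose moment maps have the same index at each fixed point. Then
$(M,\omega)$ is of Hodge--Riemann type if and only if $(M,\omega')$ is.
\item If $M$ is of Hodge--Riemann type, then $(M,\omega)$ satisfies hard
Lefschetz and the Hodge--Riemann relations, and its Duistermaat--Heckman
function is log-concave.
\end{enumerate}
\end{theorem}

In (1) nothing is assumed about the isotropy weights, or about the
number and position of the fixed points of middle index. In dimension
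eight the hypothesis involves only $H^2_{S^1}$ and the extrema and
saddles of index $0,2,6,8$.

The hypothesis of (2) holds along any path of invariant symplectic
forms. Without a circle action, hard Lefschetz is not deformation
invariant, as Cho showed \cite{Ch1}.

\begin{corollary}\label{c:cases}
The conclusions of Theorem \ref{t:rigid}(3) hold in the following cases.
\begin{enumerate}
\item $M$ is projective, the action is holomorphic, and $\omega$ is any
invariant symplectic form with the same Morse indices as an invariant
K\"ahler form of rational class.
\item $n\geq4$ is even and $b_0=b_2=\dots=b_{n-2}=1$, with $b_n$
arbitrary.
\end{enumerate}
\end{corollary}

\subsection{The limits of localization}
Put $c_p=1/e_p$, where $e_p$ is the product of the weights at $p$. Let
$u$ generate $H^2(BS^1)$, and let $V_k\subset\RR^P$ be the image of
$H^{2k}_{S^1}(M)$ under $a\mapsto(a|_p/u^k)_p$. This map is injective
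\cite{Ki}. Localization \cite{AB}, Poincar\'e duality and equivariant
Morse theory \cite{Ki} give the following facts; see also
\cite[Section 2]{Ch2}.

\begin{enumerate}
\item[(L1)] $V_0=\RR\cdot1$, $V_kV_l\subset V_{k+l}$, $V_k\subset
V_{k+1}$ and $H\in V_1$.
\item[(L2)] $c_p$ has sign $(-1)^{\lambda(p)}$, and
$V_k^\perp=V_{n-1-k}$ for the form $\sum_pc_pa_pb_p$.
\item[(L3)] There are $\tau_p\in V_{\lambda(p)}$ with $\tau_p(p)\neq0$
which vanish at all $q\neq p$ with $H_q\leq H_p$. Those with
$\lambda(p)\leq k$ form a basis of $V_k$. The same holds with
$(H,\lambda)$ replaced by $(-H,n-\lambda)$.
\item[(L4)] The function $f(t)=\sum_{H_p<t}c_p(t-H_p)^{n-1}$ is positive
between the extreme values of $H$.
\end{enumerate}

Here $f$ is a positive multiple of the Duistermaat--Heckman function.
Moreover $H^{2k}(M)=V_k/V_{k-1}$, and the Lefschetz form on this space is
\begin{equation}\label{e:lef}
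\int_M ab\,\omega^{n-2k}=\sum_pc_p(-H_p)^{n-2k}a_pb_p .
\end{equation}

\begin{theorem}\label{t:example}
For $n=4$ there are integral data $(P,\lambda,H,c,V_\bullet)$ satisfying
(L1)--(L4), with even Betti numbers $1,2,3,2,1$, such that the form
(\ref{e:lef}) on $V_1/V_0$ is degenerate and $f$ is not log-concave.
For every $n\geq4$ there are data satisfying (L1)--(L4) for which this
form is degenerate.
\end{theorem}

\medskip\noindent{\bf Remarks.}

\noindent{\bf 1.} We do not claim that these data come from a manifold,
and they do not include individual isotropy weights. The theorem says
that a positive answer to Karshon's question needs more than
(L1)--(L4). The extra input might be the arithmetic of the weights, or
invariants such as those of \cite{Mu}. This contrasts with unimodality,
which in dimensions eight and ten does follow from localization
\cite{CK2,Ch2}.

\noindent{\bf 2.} By Theorem \ref{t:rigid}, a counterexample cannot be
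obtained from a projective action by deforming the form, or by surgeries
that preserve the data in part (1).

\noindent{\bf 3.} Carrying Hodge--Riemann signatures along a path and
across walls is McMullen's method \cite{McM}; see also \cite{dCM}. In
those works nondegeneracy comes from the relations on facets or on
hyperplane sections, and we have neither. We use instead a concavity
property of determinants, which is an algebraic form of Griffiths'
curvature computation for Hodge bundles \cite{Gr}. In degree zero it is
the log-concavity of the volume, which Okounkov studied for projective
varieties \cite{Ok} and which Karshon showed can fail for non-isolated
fixed points \cite{Kar}.

\section{Fixed point data}\label{s:data}

\subsection{Admissible pairs}
Put $m=n-1$, $\kappa=\lfloor m/2\rfloor$ and $j_k=m-2k$. Only
$V_0,\dots,V_\kappa$ will matter. Given a finite set $P$ and a function
$\lambda:P\to\{0,\dots,n\}$, put
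$$L_k=\{\lambda\leq k\},\qquad U_k=\{\lambda\geq n-k\}.$$
These sets are disjoint for $k\leq\kappa$.

A \emph{frame} consists of $P$, $\lambda$ and subspaces
$0=V_{-1}\subset V_0\subset\dots\subset V_\kappa\subset\RR^P$ such that
the restrictions $V_k\to\RR^{L_k}$ and $V_k\to\RR^{U_k}$ are
isomorphisms. Let $\alpha^k_p$, for $p\in L_k$, and $\beta^k_p$, for
$p\in U_k$, be the elements of $V_k$ corresponding to the standard basis
vectors. For $c\in\RR^P$ and $S\subset P$ write
$$(a,b)_S=\sum_{p\in S}c_pa_pb_p .$$

\begin{definition}
A pair $(H,c)\in\RR^P\times\RR^P$ is admissible for the frame if:
\begin{enumerate}
\item[(A1)] $HV_k\subset V_{k+1}$ for $k<\kappa$;
\item[(A2)] $(H^ia,b)_P=0$ for $a,b\in V_k$ and $0\leq i\leq j_k$;
\item[(A3)] $(-1)^{\lambda(p)}c_p\geq0$, with strict inequality unless
$2\lambda(p)=n$;
\item[(A4)] for $q\neq p$, we have $H_q>H_p$ if $\alpha^k_p(q)\neq0$,
and $H_q<H_p$ if $\beta_p^k(q)\neq0$.
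\end{enumerate}
\end{definition}

A manifold gives a frame and an admissible pair. Indeed, by (L3) the
restriction $V_k\to\RR^{L_k}$ is triangular, and $\alpha_p^k$ is a
combination of $\tau_p$ and of the $\tau_q$ with $H_q>H_p$. The same
applies to $-H$.

Write $\omega_t=t-H\in\RR^P$. From (A1) and (A2) we get
\begin{equation}\label{e:vanish}
(\omega_t^ia,b)_P=0\qquad\text{for }a\in V_k,\ b\in V_l,\ i\leq m-k-l .
\end{equation}
In the same range, $(\omega_t^ia,b)_S=0$ whenever $a$ is supported in
$S$ or in its complement. We use this repeatedly to see that forms
descend to quotients.

\subsection{The quotients}
Let $V_k^{\geq t}$ and $V_k^{\leq t}$ consist of the elements of $V_k$
supported in $\{H\geq t\}$ and $\{H\leq t\}$. By (A4), they are spanned
by the $\alpha_p^k$ with $H_p\geq t$ and by the $\beta_p^k$ with
$H_p\leq t$. On the level $\{H=t\}$, the first space is supported in
$L_k$ and the second in $U_k$. So they intersect trivially, and
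$$A^k(t)=V_k/(V_k^{\geq t}+V_k^{\leq t})$$
has dimension
$$r_k(t)=\#\{p\in L_k: H_p<t\}-\#\{p\in U_k:H_p\leq t\}.$$
This space carries the form
$$Q_k(t)(a,b)=(\omega_t^{j_k}a,b)_S,\qquad
S=\{H<t\}\cup\{p\in U_k:H_p=t\},$$
with the convention $0^0=1$. Put
$$\sigma_k(t)=\sum_{p\in L_k,\ H_p<t}(-1)^{\lambda(p)}
-\sum_{p\in U_k,\ H_p\leq t}(-1)^{n-\lambda(p)}.$$

\begin{definition}\label{d:HR}
The pair $(H,c)$ is good at $t$ in degree $k$ if $Q_k(t)$ is
nondegenerate on $A^k(t)$ and has signature $\sigma_k(t)$. It is of
Hodge--Riemann type if it is good for all $t\in\RR$ and all
$k\leq\kappa$.
\end{definition}

Multiplication by $\omega_t$ maps $A^{k-1}(t)$ to $A^k(t)$ and preserves
the forms, and
\begin{equation}\label{e:sig}
\sigma_k-\sigma_{k-1}=(-1)^k(r_k-r_{k-1}).
\end{equation}
So if the pair is good in degree $k-1$, then it is good in degree $k$
exactly when $Q_k(t)$ is definite of sign $(-1)^k$ on the orthogonal
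complement of $\omega_tA^{k-1}(t)$.

For a manifold and a regular value $t$, the Kirwan map identifies
$A^k(t)$ with $H^{2k}(M_t)$ \cite{TW2}, and $Q_k(t)$ is the Lefschetz
form of the reduced symplectic class \cite{Ka}. Goodness in all degrees
is then the Hodge--Riemann property of $M_t$.

Every admissible pair is good for $t\leq\min H$ and for $t\geq\max H$,
because there $r_k=\sigma_k=0$.

\subsection{Splitting at a wall}\label{ss:split}
Fix an admissible pair $(H^0,c^0)$ and $t_0\in\RR$. Let $P_-$, $Z$ and
$P_+$ be the sets where $H^0<t_0$, $H^0=t_0$ and $H^0>t_0$. Let $W_k$
and $\sigma_k^0$ denote $A^k(t_0)$ and $\sigma_k(t_0)$ for this pair.

Let $(H,c)$ be admissible, with $(H,c,t)$ close to $(H^0,c^0,t_0)$, so
that $H<t$ on $P_-$ and $H>t$ on $P_+$. Using the pair $(H,c)$, define
\begin{gather*}
S_k(t)=P_-\cup(Z\cap U_k)\cup\{p\in Z\setminus(L_k\cup U_k):H_p<t\},\\
R_k(a,b)=(\omega_t^{j_k}a,b)_{S_k(t)}.
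\end{gather*}
The subspace by which we divide to obtain $W_k$ is spanned by vectors
supported in $S_k(t)$ or in its complement. So $R_k$ descends to the
fixed space $W_k$.

The form $R_k$ is continuous in $(H,c,t)$. This is clear if $j_k\geq1$,
and if $j_k=0$ then $L_k\cup U_k=P$. At $(H^0,c^0,t_0)$ it equals
$Q_k(t_0)$.

\begin{lemma}\label{l:split}
The pair $(H,c)$ is good at $t$ in degree $k$ if and only if $R_k$ is
nondegenerate on $W_k$ with signature $\sigma_k^0$.
\end{lemma}

\begin{proof}
On $V_k$ we have
\begin{multline}\label{e:split}
Q_k(t)(a,a)=R_k(a,a)+\sum_{p\in Z\cap L_k,\ H_p<t}c_p(t-H_p)^{j_k}a_p^2\\
-\sum_{p\in Z\cap U_k,\ H_p>t}c_p(t-H_p)^{j_k}a_p^2 .
\end{multline}
For $p\in Z$, the vectors $\alpha_p^k$ and $\beta_p^k$ are zero in $W_k$
and vanish on $Z\setminus\{p\}$. Hence the map
$$V_k\to W_k\oplus\RR^{Z\cap(L_k\cup U_k)}$$
is onto, and (\ref{e:split}) is a direct sum of forms. Since
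$j_k\equiv n-1 \pmod 2$, the terms coming from the two sums have signs
$(-1)^{\lambda(p)}$ and $(-1)^{n-\lambda(p)}$. Their number is
$r_k(t)-\dim W_k$, and their signs add up to
$\sigma_k(t)-\sigma_k^0$.
\end{proof}

\begin{corollary}\label{c:open}
Goodness in degree $k$ is an open condition on $(H,c,t)$. The pairs of
Hodge--Riemann type form an open subset of the admissible pairs.
\end{corollary}

The second statement follows from the first because only a compact
interval of values of $t$ is relevant.

\section{Closedness}\label{s:closed}

\subsection{A concave function}
We keep the notation of Subsection \ref{ss:split}. Fix $k$ with
$j_k\geq1$, and suppose that $(H^0,c^0)$ is good at $t_0$ in all degrees
less than $k$. For $i\leq\min(k+1,\kappa)$ put
$$B_i(t)(a,b)=(\omega_t^{j_i}a,b)_{S_k(t)},\qquad a,b\in V_i .$$
The same set $S_k(t)$ is used for every $i$.

For $i\leq k$ this form descends to $W_i$, and $B_k=R_k$. For $i<k$ it
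tends to the form $Q_i(t_0)$ of $(H^0,c^0)$ as $(H,c,t)$ tends to
$(H^0,c^0,t_0)$. So we can choose $\delta>0$ and a neighbourhood
$\mathcal N$ of $(H^0,c^0)$ with the following properties. For all
admissible $(H,c)\in\mathcal N$ and all $t\in I=[t_0-\delta,t_0+\delta]$:
\begin{itemize}
\item the setting of Subsection \ref{ss:split} applies;
\item $B_i(t)$ is nondegenerate on $W_i$ with signature $\sigma_i^0$,
for $i<k$;
\item $|H_p-t_0|<\delta/4$ for $p\in Z$.
\end{itemize}
We compute determinants in fixed bases of the $W_i$.

\begin{lemma}\label{l:concave}
If $(H,c)\in\mathcal N$ is of Hodge--Riemann type, then
$$F(t)=\sum_{i=0}^k\log|\det B_i(t)|$$
is finite and concave on $I$.
\end{lemma}

\begin{proof}
\emph{Signs.} By Lemma \ref{l:split}, $B_k$ is nondegenerate with
signature $\sigma_k^0$. So $F$ is finite. By (\ref{e:sig}), for
$i\leq k$ there is a $B_i$-orthogonal decomposition
$$W_i=\omega_tW_{i-1}\oplus\Pi_i,$$
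with $B_i$ definite of sign $(-1)^i$ on $\Pi_i$.

Suppose that $j_k\geq2$ and that $t$ is not a value of $H$. As in
(\ref{e:split}), the form $B_{k+1}$ is the direct sum of $R_{k+1}$ and
of rank one forms coming from points of $Z$ with $\lambda=k+1$ or
$\lambda=n-k-1$. The rank one forms all have sign $(-1)^{k+1}$. By Lemma
\ref{l:split} and (\ref{e:sig}), it follows that $B_{k+1}$ and $B_k$
have the same number of eigenvalues of sign $(-1)^k$. Hence $B_{k+1}$ is
semidefinite of sign $(-1)^{k+1}$ on the orthogonal complement of
$\omega_tV_k$ in $V_{k+1}$.

\emph{Between the values of $H$.} Here $S=S_k(t)$ is constant. For
$i\leq k$, define a $B_i$-self-adjoint operator $T_i$ on $W_i$ by
$$B_i(T_ia,b)=(\omega_t^{j_i-1}a,b)_S .$$
Then $B_i^{-1}B_i'=j_iT_i$.

Suppose that $j_i\geq2$. View $a\in V_i$ as an element of $V_{i+1}$, and
write $a=\omega_tb+x$, where $b\in V_i$ represents $T_ia$. Then $x$ is
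$B_{i+1}$-orthogonal to $\omega_tV_i$, and
$$B_i''(a,a)=j_i(j_i-1)B_{i+1}(a,a)
=j_i(j_i-1)\big(B_i(T_ia,T_ia)+E_i(a,a)\big),$$
where $E_i(a,a)=B_{i+1}(x,x)$. The form $E_i$ on $W_i$ is semidefinite
of sign $(-1)^{i+1}$ and vanishes on $\omega_tW_{i-1}$. Therefore
$$\xi_i:=-\Tr(B_i^{-1}E_i)\geq0 .$$
If $j_i=1$ then $B_i''=0$, and we put $\xi_i=0$. In both cases
\begin{equation}\label{e:second}
(\log|\det B_i|)''=-j_i\Tr T_i^2-j_i(j_i-1)\xi_i .
\end{equation}

For $a\in W_{i-1}$, the vector $T_i(\omega_ta)$ is the class of $a$ in
$W_i$. So in the decomposition $\omega_tW_{i-1}\oplus\Pi_i$ we have
$$T_i=\begin{pmatrix}T_{i-1}&X^\dagger\\X&Y\end{pmatrix},$$
where $X$ is the map $a\mapsto x$ and $X^\dagger$ is its adjoint for the
forms $B_{i-1}$ and $B_i$. We have $\Tr X^\dagger X=-\xi_{i-1}$. Also
$\Tr Y^2\geq0$, since $Y$ is self-adjoint on a definite space. By
induction, $\Tr T_i^2\geq-2\sum_{l<i}\xi_l$. Summing (\ref{e:second})
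gives
$$F''\leq\sum_{l\leq k}\xi_l\Big(2\sum_{l<i\leq k}j_i-j_l(j_l-1)\Big).$$
The inner sum has at most $(j_l-1)/2$ terms, each at most $j_l-2$. Hence
$F''\leq0$.

\emph{At the values of $H$.} When $t$ passes $H_p$, with
$p\in Z\setminus(L_k\cup U_k)$, the form $B_i$ acquires the term
$c_p(t-H_p)^{j_i}a_pb_p$. So $B_i$ is $C^1$ unless $j_i=1$. In that case
$i=k$, $n=2k+2$ and $\lambda(p)=k+1$.

Let $v_p\in W_k$ be $B_k$-dual to evaluation at $p$. The point $p$
contributes $c_pB_k(v_p,v_p)$ to the jump of $F'$. At $t=H_p$,
evaluation at $p$ vanishes on $\omega_tW_{k-1}$, so $v_p\in\Pi_k$. Since
$(-1)^{k+1}c_p\geq0$, the jump is not positive.
\end{proof}

\subsection{Passing to the limit}

\begin{theorem}\label{t:clopen}
For a fixed frame, the pairs of Hodge--Riemann type form an open and
closed subset of the admissible pairs.
\end{theorem}

\begin{proof}
Openness is Corollary \ref{c:open}. Let $(H^\nu,c^\nu)$ be pairs of
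Hodge--Riemann type converging to an admissible pair $(H^0,c^0)$, and
suppose that the limit is not of this type. By Corollary \ref{c:open}
there is a smallest $t_0$ at which it is not good in all degrees. Let
$k$ be the smallest degree in which it fails at $t_0$.

If $j_k=0$, then $R_k$ does not depend on $t$. Goodness just below $t_0$
then gives goodness at $t_0$, by Lemma \ref{l:split}. So $j_k\geq1$, and
Lemma \ref{l:concave} gives concave functions $F_\nu$ on $I$ for large
$\nu$.

On $[t_0+\delta/4,t_0+\delta]$, the function $e^{F_\nu}$ is a polynomial
of degree bounded independently of $\nu$. All norms on such polynomials
are equivalent. So there are a constant $C\geq0$, independent of $\nu$,
and points $t_\nu\in[t_0+\delta/2,t_0+\delta]$ with
$$F_\nu(t_\nu)\geq F_\nu(t_0+\delta/4)-C .$$
By concavity, all slopes of $F_\nu$ to the left of $t_0+\delta/4$ are at
least $-4C/\delta$. Thus
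$$F_\nu(t_0)\geq F_\nu(t_0-\delta)-4C .$$

The right hand side has a finite limit. Indeed, for the limit pair the
forms $B_i(t_0-\delta)$ are nondegenerate: for $i<k$ by the choice of
$\delta$, and for $i=k$ by the minimality of $t_0$. Hence the limit form
$Q_k(t_0)$ is nondegenerate. It is a limit of forms of signature
$\sigma_k^0$, so it has that signature. This is a contradiction.
\end{proof}

\section{From the quotients to the manifold}\label{s:total}

\begin{lemma}\label{l:total}
If $M$ is of Hodge--Riemann type, then $(M,\omega)$ satisfies the
Hodge--Riemann relations.
\end{lemma}

\begin{proof}
For $k\leq\kappa$ and $t\in\RR$, consider the form
$$G_k(t)(a,b)=(\omega_t^{j_k+1}a,b)_{\{H<t\}}\quad\text{on}\quad
C^k(t)=V_k/(V_k^{\geq t}+V_{k-1}^{\leq t}).$$
It is well defined by (\ref{e:vanish}). We claim that it is
nondegenerate, with signature
$$s_k(t)=\sum_{p\in L_k,\ H_p<t}(-1)^{\lambda(p)}
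+\sum_{p\in U_{k-1},\ H_p\leq t}(-1)^{n-\lambda(p)}.$$
The analogue of (\ref{e:sig}) holds for $s_k$ and $\dim C^k$. For
$t>\max H$, the form $G_k(t)$ is (\ref{e:lef}) on $H^{2k}(M)$. So the
claim gives the relations for $2k<n$. For $2k=n$ they then follow from
the formula $\operatorname{sign}(M)=\sum_i(-1)^ib_{2i}(M)$ of Jones and
Rawnsley \cite{JR}.

The claim is trivial for $t\leq\min H$. The proof of Lemma \ref{l:split}
applies with $U_{k-1}$ and $\beta^{k-1}_p$ in place of $U_k$ and
$\beta_p^k$, and shows that the claim is an open condition on $t$.
Suppose that it first fails at $t_0$, and let $k$ be the smallest degree
in which it fails there. Write $j=j_k$, and put
$$S=P_-\cup(Z\cap U_{k-1}),\qquad
\widetilde G(t)(a,b)=(\omega_t^{j+1}a,b)_S .$$
By the same splitting, for $t$ slightly less than $t_0$ the form
$\widetilde G(t)$ is nondegenerate on $C^k(t_0)$ with signature
$s_k(t_0)$. So $\widetilde G(t_0)=G_k(t_0)$ must have a nonzero null
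vector $a$.

The form $\widetilde G(t)(\omega_t\,\cdot,\omega_t\,\cdot)$ on
$C^{k-1}(t_0)$ tends to the nondegenerate form $G_{k-1}(t_0)$. So for
$t<t_0$ near $t_0$, the orthogonal complement of $\omega_tC^{k-1}(t_0)$
is definite of sign $(-1)^k$. Projecting $a$ to it gives, for some
constant $C$,
\begin{equation}\label{e:proj}
(-1)^k\widetilde G(t)(a,a)\geq-C|\gamma_t|^2,\qquad
\gamma_t=\widetilde G(t)(a,\omega_t\,\cdot)\in C^{k-1}(t_0)^* .
\end{equation}
We have $\gamma_t=O(t_0-t)$. The first order term of (\ref{e:proj})
therefore gives
$$(-1)^k(\omega_{t_0}^ja,a)_S\leq0 .$$

If $j\geq1$, then $(\omega_{t_0}^ja,a)_S=Q_k(t_0)(a,a)$. If $j=0$, it is
$Q_k(t_0)(a,a)$ minus the sum of $c_pa_p^2$ over the points of $Z$ with
$\lambda=k+1$. In both cases $(-1)^kQ_k(t_0)(a,a)\leq0$. On the other
hand,
$$Q_k(t_0)(a,\omega_{t_0}b)=G_k(t_0)(a,b)=0\qquad(b\in V_{k-1}).$$
Since $M$ is of Hodge--Riemann type, $a$ vanishes in $A^k(t_0)$. So we
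may represent it by an element of $V_k^{\leq t_0}$.

For $b\in V_k$ we now have
$$\widetilde G(t)(a,b)=(\omega_t^{j+1}a,b)_P
-(t-t_0)^{j+1}\sum_{p\in Z,\ \lambda(p)=n-k}c_pa_pb_p .$$
The first term is independent of $t$ by (A2). It is zero, because $a$ is
null at $t_0$. If all the $a_p$ in the sum vanish, then $a$ is null for
$t<t_0$, which is impossible. Otherwise $(-1)^k\widetilde G(t)(a,a)$ is
a negative constant times $(t_0-t)^{j+1}$, while
$\gamma_t=O((t_0-t)^{j+2})$. This contradicts (\ref{e:proj}).
\end{proof}

\section{Proof of the rigidity theorem}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
(1) Let $P''$ be the union of the fixed point sets $P$ and $P'$, glued
along the given bijection. The two moment maps define one function $H$
on $P''$. Let $V_k''$ consist of the functions whose restrictions to $P$
and $P'$ lie in $V_k$ and $V_k'$.

The sets $L_k$ and $U_k$ lie in the common part. So, by hypothesis,
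$V_k''$ restricts isomorphically to $V_k$ and to $V_k'$. This defines a
frame, whose vectors $\alpha_p^k$ and $\beta_p^k$ restrict to those of
$M$ and $M'$.

Extend $c$ and $c'$ by zero to $P''$. The pairs $(H,c)$ and $(H,c')$ are
admissible, and have the same forms $Q_k(t)$ as $M$ and $M'$. Conditions
(A1)--(A4) are convex in $c$, so the segment between the two pairs is
admissible. Theorem \ref{t:clopen} applies.

(2) The spaces $V_k$ and the numbers $|c_p|$ depend only on the action,
and the sign of $c_p$ depends only on the index. So the two forms give
the same frame and the same $c$. Each function $(1-s)H+sH'$ is the
restriction of an equivariant class of degree two, so it satisfies (A1)
and (A2). Condition (A4) is a system of strict linear inequalities, so
it also holds along the segment. Theorem \ref{t:clopen} applies again.

(3) The first statement is Lemma \ref{l:total}. For the second, apply
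Lemma \ref{l:concave} with $k=0$ and $(H,c)=(H^0,c^0)$, at any
$t_0$ strictly between $\min H$ and $\max H$. There $Z$ contains neither
extremum, so $F=\log f$ up to a constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cases}]
(1) By Theorem \ref{t:rigid}(2) we may take $\omega$ to be the K\"ahler
form. The regular quotients are K\"ahler orbifolds whose cohomology has
type $(k,k)$, so they satisfy the Hodge--Riemann relations.

Let $t_0$ be an interior critical value and let $t$ be slightly smaller.
By Lemma \ref{l:split} it is enough to show that $Q_k(t_0)$ has rank
$r_k(t_0)$ when $j_k\geq1$. The birational map $M_t\to M_{t_0}$ of
projective varieties has a weighted projective space of dimension
$\lambda(p)-1$ as its fibre over each $p\in Z$, and is an isomorphism
elsewhere. By the decomposition theorem \cite{BBD}, $H^{2k}(M_t)$ is the
sum of $IH^{2k}(M_{t_0})$ and of the degree $2m-2k$ homology of these
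fibres. Hence
$$\dim IH^{2k}(M_{t_0})=r_k(t)-\#(Z\cap U_k)=r_k(t_0).$$
The form $Q_k(t_0)$ is the Lefschetz form of the pullback of an ample
class of $M_{t_0}$. It has this rank by the hard Lefschetz theorem for
intersection cohomology \cite{BBD}.

(2) Since $b_2=1$, we may rescale $\omega$ and translate $H$ so that the
critical values are rational. For $k\leq\kappa$, the space $V_k$
consists of the polynomials of degree at most $k$ in $H$. The vectors
$\alpha_p^k$ and $\beta_p^k$ are therefore Lagrange polynomials. By
(A4), the $n$ fixed points with $2\lambda\neq n$ lie at distinct levels,
ordered by index.

Insert one rational value in the middle gap. The resulting $n+1$ values
are the critical values of a linear action on $\CP^n$, with a rational
multiple of the Fubini--Study form. This action is of Hodge--Riemann
type by the proof of (1), and Theorem \ref{t:rigid}(1) transfers the
property to $M$.
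\end{proof}

\section{The nine point example}\label{s:example}

\begin{proof}[Proof of Theorem \ref{t:example}]
Let $P=\{1,\dots,9\}$, and define functions on $P$ by the table
$$\begin{array}{c|rrrrrrrrr}
p&1&2&3&4&5&6&7&8&9\\\hline
x&-2&-2&-2&-1&0&1&2&2&2\\
y&-3&-2&-1&0&0&0&1&2&3\\
\lambda&0&1&2&1&2&3&2&3&4\\
c&1&-3&3&-4&6&-4&3&-3&1
\end{array}$$
Let $V_k$ consist of the polynomials in $x$ and $y$ of degree at most
$k$. For $h>0$ put $H=x+hy$, which is strictly increasing in $p$.
Condition (L1) is clear, and $c_p$ has sign $(-1)^{\lambda(p)}$.

\emph{Duality and Morse theory.} For a function $g(x,y)$ we have
\begin{align}
\sum_pc_pg_p={}&\big[g(-2,-3)-3g(-2,-2)+3g(-2,-1)-g(-2,0)\big]\notag\\
&+\big[g(-2,0)-4g(-1,0)+6g(0,0)-4g(1,0)+g(2,0)\big]\label{e:three}\\
&+\big[-g(2,0)+3g(2,1)-3g(2,2)+g(2,3)\big].\notag
\end{align}
If $g$ has degree at most three, the brackets equal $-\partial_y^3g$,
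$0$ and $\partial_y^3g$. So $V_k$ is orthogonal to $V_{3-k}$. Put
$$\begin{array}{lll}
\tau_1=1,&\tau_4=x+2,&\tau_7=(x+2)y,\\
\tau_2=y+3,&\tau_5=(x+2)(x+1),&\tau_8=(x+2)y(y-1),\\
\tau_3=(y+3)(y+2),&\tau_6=(x+2)(x+1)x,&\tau_9=(x+2)y(y-1)(y-2).
\end{array}$$
Each $\tau_p$ has degree $\lambda(p)$, vanishes at the points before
$p$, and does not vanish at $p$. So $V_0,\dots,V_4$ have dimensions at
least $1,3,6,8,9$. By orthogonality these are the exact dimensions. This
proves (L2) and the first half of (L3). The second half follows from the
symmetry $p\mapsto10-p$, which preserves $c$ and sends $(x,y,\lambda)$
to $(-x,-y,4-\lambda)$.

\emph{The Duistermaat--Heckman function.} Apply (\ref{e:three}) to
$g=\max(t-x-hy,0)^3$. The first bracket is a function $\varphi(t)$ which
is zero for $t\leq-2-3h$, increases strictly up to $t=-2$, and equals
$6h^3$ afterwards. The third bracket is $-\varphi(t-4-3h)$. The second
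is a nonnegative cubic B-spline supported in $[-2,2]$. This proves (L4).
On $[-2,-1]$ we get
$$f(t)=6h^3+(t+2)^3,$$
whose logarithm is strictly convex just to the right of $-2$.

\emph{The Lefschetz form.} Again by (\ref{e:three}),
$$\sum_pc_p(ax_p+by_p)^4=24(a^4+4ab^3+3b^4).$$
Differentiating twice at $(a,b)=(1,h)$, we find that the form
(\ref{e:lef}) on $V_1/V_0$, in the basis $x,y$, is
$$24\begin{pmatrix}1&h^2\\h^2&2h+3h^2\end{pmatrix}.$$
Its determinant is $24^2h(2-h)(1+h)^2$. For $h=2$ the moment values are
$$-8,\ -6,\ -4,\ -1,\ 0,\ 1,\ 4,\ 6,\ 8,$$
and the class $z=4x-y$ is a nonzero null vector. In other words,
$\omega^2z=0$.

\emph{Higher dimensions.} Take the product of these data with those of a
linear action on $\CP^r$ with isolated fixed points. Conditions
(L1)--(L3) pass to products, using products of the classes $\tau_p$.
Condition (L4) does too, since the new function $f$ is a positive
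multiple of the convolution of the two old ones. If $\eta$ is the
symplectic class of $\CP^r$, then $\omega^2z=0$ and $\eta^{r+1}=0$ give
$(\omega+\eta)^{r+2}z=0$. This is the required degeneracy for $n=4+r$.
\end{proof}

\noindent{\bf Remark.} Since $f$ is not log-concave, the example is not
of Hodge--Riemann type for any $h>0$. By the proof of Theorem
\ref{t:rigid}(1), this persists after any admissible change of the three
points of middle index. We do not know whether these data, or any
obtained from them in this way, are realized by a symplectic manifold.

\end{document}
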